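\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\iM}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\SF}{\mathrm{sf}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\title[Small eigenvalues and special holonomy]{On small eigenvalues of a degeneration of Ricci-flat manifolds with special holonomy}
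\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the first eigenvalue of the Laplacian on $1$-forms of a compact Ricci-flat manifold with special holonomy, without any assumption on the volume. We prove that it has a lower bound in terms of the diameter if and only if the dimension is divisible by four. In particular, there are simply connected Calabi--Yau manifolds of every odd complex dimension at least three, and manifolds with holonomy $G_2$, which have diameter one and carry vector fields arbitrarily close to parallel. Irreducible hyperk\"ahler manifolds never do.
\end{abstract}

\maketitle

\section*{Introduction}

A vanishing theorem often has a quantitative form, and degenerations are the natural place to test it. Bochner's theorem is a basic instance. On a compact Ricci-flat manifold $(M,g)$ a harmonic $1$-form is parallel, so there is none if the holonomy is irreducible. How close to parallel a $1$-form can be is measured by the first eigenvalue
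\[
 \nu(g)=\min_{\alpha\neq0}\ \frac{\int_M|\nabla\alpha|^2}{\int_M|\alpha|^2}
\]
of the Hodge Laplacian on $1$-forms.

For functions the answer is classical. The first non-zero eigenvalue is at least $\pi^2/\diam(g)^2$, however small the volume is \cite{ZY}. For forms, Colbois and Courtois \cite{CC} obtained a lower bound from bounds on the sectional curvature, the diameter and the \emph{volume}. They showed that the last one cannot be omitted, and Lott \cite{Lo} described how small eigenvalues arise in a collapse with bounded curvature. For $1$-forms in dimension at most four, Honda and Mondino \cite{HM} replaced the sectional curvature by the Ricci curvature, and they conjectured an estimate of this kind in all dimensions. See \cite{P1,P2} for recent work on that non-collapsed problem.

The usual examples with small eigenvalues, such as collapsing nilmanifolds, are only \emph{almost} Ricci-flat: the twisting which produces the eigenvalue also contributes to the Ricci tensor. They leave open the question whether
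\begin{equation}\label{question}
 \nu(g)\geqslant\frac{c}{\diam(g)^2},\qquad c=c(\dim M)>0,
\end{equation}
holds for Ricci-flat metrics with irreducible holonomy. To our knowledge, neither a proof nor a counterexample has been given.

The closest earlier work comes from string theory. Using dualities with flux compactifications, Schulz \cite{S1,S2} predicted Calabi--Yau threefolds, fibred in abelian surfaces, which have a hidden supersymmetry broken at a low scale, and he wrote down approximate metrics on an open part of them. See also \cite{KMT}. One of these threefolds was realized as a relative Jacobian by Donagi, Gao and Schulz \cite{DGS}. This picture suggests that \eqref{question} fails for holonomy $SU(3)$, but it provides no estimate for the true Ricci-flat metrics.

In this article we decide the question for all the Ricci-flat special holonomy groups in Berger's list.

\begin{theorem*}[Theorem \ref{main}]
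Let $G\subset SO(n)$ be one of the groups $SU(N)$ $(N\geqslant2)$, $Sp(N)$, $G_2$, $Spin(7)$. Then $\nu(g)\diam(g)^2$ has a positive lower bound on the class of compact $n$-manifolds with holonomy $G$ if and only if $n$ is divisible by $4$.
\end{theorem*}

The existence of the bound is a short index argument. The substance of the theorem is its failure for $SU(2k+1)$, for every $k\geqslant1$, and for $G_2$. The failure spreads to the other degrees.

\begin{corollary*}[Corollary \ref{all}]
For every odd $N\geqslant3$ there is a compact simply connected $2N$-manifold with a sequence of metrics of holonomy $SU(N)$ and diameter $1$, along which the first positive eigenvalue on $j$-forms tends to zero for all $0<j<2N$. So does the first positive eigenvalue of the Dirac operator.
\end{corollary*}

Our Calabi--Yau manifolds are fibred in Jacobians over $\PP^k$, with Hodge bundle $\mathcal O(1)^{\oplus(k+1)}$. We degenerate the complex structure so that the Euler sequence, which does not split, becomes almost split for the Hodge metric. When the fibres are shrunk, a smooth splitting gives the desired $1$-form. All the quantities involving the Ricci-flat metric are then controlled by intersection numbers.

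\paragraph{\it Plan of the article}
Section 1 fixes the terminology. In \S2 we treat the manifolds with non-zero $\hat A$-genus. Our family of Calabi--Yau manifolds is constructed in \S3, and its degeneration is studied in \S4. In \S5 we estimate the eigenvalue and the diameter of a collapsing abelian fibration. The last section deduces the theorem, using a construction of Joyce and Karigiannis for the group $G_2$.

\section{Definitions and notations}

Manifolds are connected and without boundary unless we say otherwise. On a compact Riemannian manifold, $\vol$ denotes the Riemannian measure normalized to have total mass $1$, and $\|\cdot\|$ is the $L^2$-norm for this measure. The letters $c,C$ stand for positive constants depending only on the dimension, unless another dependence is indicated.

\subsection*{Ricci-flat manifolds}
We write $\nu(g)$ for the smallest eigenvalue of the Hodge Laplacian on $1$-forms. If $g$ is Ricci-flat, this operator is $\nabla^*\nabla$. We shall use the following standard facts.

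\begin{proposition}\label{standard}
Let $M$ be a compact Ricci-flat $n$-manifold of diameter $1$.
\begin{enumerate}[(i)]
\item The first non-zero eigenvalue on functions is at least $\pi^2$.
\item Let $H$ be the span of the eigensections of $\nabla^*\nabla$ with eigenvalue $\leqslant1$, in a Hermitian bundle of rank $r$ with a unitary connection. Then $\sup|\psi|\leqslant C\|\psi\|$ for $\psi\in H$, and $\dim H\leqslant Cr$.
\item For $0<r<1$, the manifold is covered by at most $(C/r)^n$ balls of radius $r$. For every $r>0$, a ball of radius $r$ has measure at most $4nr$.
\end{enumerate}
\end{proposition}

Part (i) is \cite{ZY}. Part (ii) follows from Kato's inequality and the bound for the heat kernel at time $1$ in \cite{LY}; see also \cite{Ga}. Part (iii) follows from the Bishop--Gromov inequality. For its last assertion, enclose the ball in an annulus around a point at distance $1/2$ from its center.

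\subsection*{Abelian fibrations}
Let $\omega_{\FS}$ be a Fubini--Study form on $B=\PP^k$, and $dV_{\FS}$ the associated probability measure.

\begin{definition}\label{abfib}
An \emph{abelian fibration} is a surjective morphism $f:X\to B$ from a simply connected projective manifold with trivial canonical bundle, together with a K\"ahler class $\theta$ on $X$, such that over the complement $B^\circ$ of a hypersurface, $f$ is an abelian scheme on whose fibres $\theta$ is a principal polarization. We put $N=\dim X$, $m=N-k\geqslant1$, $X^\circ=f^{-1}(B^\circ)$ and $h=f^*[\omega_{\FS}]$.
\end{definition}

Let $\theta_b$ be the flat K\"ahler form in the class $\theta|_{X_b}$, for $b\in B^\circ$. It defines the \emph{Hodge metric} on $E=f_*\Omega^1_{X^\circ/B^\circ}$ and on $R^1f_*\mathcal O_{X^\circ}$. The polarization identifies the latter bundle with $E^*$, holomorphically and, up to a constant factor, isometrically.

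Over a ball $W\subset B^\circ$ there is a \emph{flat trivialization} $f^{-1}(W)\cong W\times T$, $T=\R^{2m}/\Z^{2m}$, which is a group isomorphism on each fibre. The slices $W\times\{x\}$ are holomorphic sections. Their tangent spaces form a complex subbundle of $TX^\circ$, which we call horizontal. The \emph{semi-flat form} $\theta_{\SF}$ is the semipositive $(1,1)$-form on $X^\circ$ which has this subbundle as its kernel and restricts to $\theta_b$ on $X_b$.

By Yau's theorem \cite{Y}, the class $h+\eps\theta$ contains a unique Ricci-flat K\"ahler form $\omega_\eps$ for each $\eps>0$. Its measure $\vol$ is proportional to $\Omega\wedge\overline\Omega$, where $\Omega$ is a holomorphic volume form, and so is independent of $\eps$. We put $\mu=f_*\vol$. In a flat trivialization, $\vol$ is the product of $\mu$ and the Haar measure of $T$.

\section{Example: the case of non-zero $\hat A$-genus}

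We begin with the manifolds for which the inequality is true. The argument uses only standard tools from the study of almost parallel sections (compare \cite{Ga,AS}), and we include it for completeness.

\begin{proposition}\label{gap}
If $(M,g)$ is a compact Ricci-flat spin manifold with $\hat A(M)\neq0$, then $\nu(g)\diam(g)^2\geqslant c$.
\end{proposition}

\begin{proof}
Assume that $\diam(g)=1$ and $\nu(g)\leqslant t$, where $0<t<1$. Let $\alpha$ be a real eigenform for $\nu(g)$ with $\|\alpha\|=1$. By Proposition \ref{standard} and Kato's inequality,
\[
 \sup|\alpha|\leqslant C,\qquad \big\|\,|\alpha|-1\big\|\leqslant 2\sqrt t .
\]
The square of the Dirac operator is $\nabla^*\nabla$. It has at most $d$ eigenvalues in $[0,1]$, where $d$ depends only on the dimension. Put $t_j=t^{1-j/(d+1)}$. One of the intervals $(t_j,t_{j+1}]$, $0\leqslant j\leqslant d$, contains no eigenvalue. Fix such a $j$, and let $H^\pm$ be the span of the eigenspinors of chirality $\pm$ with eigenvalue $\leqslant t_j$.

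For $\psi\in H^\pm$ with $\|\psi\|=1$, the Clifford product satisfies
\[
 \|\alpha\cdot\psi\|\geqslant1-C\sqrt t,\qquad \|\nabla(\alpha\cdot\psi)\|^2\leqslant Ct_j .
\]
Thus its component orthogonal to $H^\mp$ has squared norm at most $Ct_j/t_{j+1}=Ct^{1/(d+1)}$. If $t$ is small in terms of the dimension, multiplication by $\alpha$ followed by projection gives injections $H^+\to H^-$ and $H^-\to H^+$. Hence $\hat A(M)=\dim H^+-\dim H^-=0$, a contradiction.
\end{proof}

\begin{example}\label{even}
A compact manifold with holonomy $SU(2j)$, $Sp(j)$ or $Spin(7)$ is Ricci-flat and spin, and its $\hat A$-genus is $2$, $j+1$ or $1$, respectively \cite{J}. So Proposition \ref{gap} applies to it.
\end{example}

\section{Example: a family of compactified Jacobians}

Fix $k\geqslant1$. Let $V_d=H^0(\PP^1,\mathcal O(d))$ be the space of polynomials in $x$ of degree at most $d$, with its standard $SU(2)$-invariant norm. We take for $B$ the space of lines in $V_k$.

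\begin{definition}
Let $\mathcal P$ be the vector space of homogeneous quadratic maps $F:V_k\to V_{2k+4}$, $p\mapsto F_p$. The equation
\[
 y^2=F_p(x)
\]
defines a double cover of $B\times\PP^1$, which is a family of curves $C_b$, $b=[p]\in B$, of arithmetic genus $k+1$. If all the $C_b$ are integral, we denote by $f:X_F\to B$ the relative compactified Jacobian of degree zero.
\end{definition}

We recall what is known about a family of integral curves with planar singularities over a reduced base, with Hodge bundle $E$. Its relative compactified Jacobian $f$ is flat and projective with integral fibres, and commutes with base change \cite{AIK,AK}. Moreover
\begin{equation}\label{arinkin}
 \omega_f=f^*\det E,\qquad R^if_*\mathcal O=\wedge^iE^*
\end{equation}
by \cite{Ar}. The total space is smooth if the base is smooth and the family induces a versal deformation of the set of singular points of each fibre \cite[\S\S A, B]{FGS}.

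In our case $E=V_k\otimes\mathcal O_B(1)$. Once a representative $p$ of $b$ is chosen, $r\in V_k$ corresponds to the differential $r\,dx/y$. In particular,
\[
 \mathbf e=p\,dx/y
\]
is a nowhere vanishing holomorphic section of $E$. It is the section which defines the Euler sequence.

\begin{proposition}\label{CY}
There is a dense Zariski open subset $\mathcal P^\circ\subset\mathcal P$ such that the $X_F$, $F\in\mathcal P^\circ$, are mutually diffeomorphic manifolds of complex dimension $N=2k+1$. Each of them is an abelian fibration for the principal polarization of the Jacobians, and its Ricci-flat K\"ahler metrics have holonomy $SU(N)$.
\end{proposition}

For $k=1$ this is the threefold studied in \cite{Sa,DGS}.

\begin{proof}
Let $U\subset V_{2k+4}$ be the complement of the set of squares. For $\phi\in U$ the curve $y^2=\phi$ is integral. If $a$ is a root of multiplicity $l\geqslant2$, the first order deformations of the singular point over $a$ form the space $\C[x]/(x-a)^{l-1}$. The space $V_{2k+4}$ maps onto the direct sum of these spaces, so the relative compactified Jacobian over $U$ is smooth.

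The evaluation $(F,p)\mapsto F_p$ is a submersion for $p\neq0$, and the squares have codimension $k+2>\dim B$. Hence $X_F$ is defined for general $F$, and the total space of the family of the $X_F$ is smooth. By generic smoothness, this family is smooth and projective over a dense open set $\mathcal P^\circ$. We shrink $\mathcal P^\circ$ so that the general $C_b$ is smooth for each $F\in\mathcal P^\circ$. Since $\mathcal P^\circ$ is connected, the $X_F$ are diffeomorphic.

We have $\det E=\mathcal O(k+1)$, so $K_{X_F}$ is trivial by \eqref{arinkin}. The bundle $\wedge^iE^*$ is a sum of copies of $\mathcal O(-i)$. Therefore the Leray spectral sequence gives
\begin{equation}\label{hodge}
 H^j(X_F,\mathcal O)=0\qquad(0<j<N).
\end{equation}

Next we look at the monodromy. Let $\phi$ be a morsification of $x^{2k+3}$ of degree $2k+3$. The pencil $y^2=\phi(x)+t$ has vanishing cycles $\delta_1,\dots,\delta_{2k+2}$ which form a basis of the first integral homology of a smooth compact fibre, with $\langle\delta_i,\delta_{i+1}\rangle=\pm1$. This pencil occurs in the family $F^0_p=\ell_0(p)^2\phi+\ell_0(p)\ell_1(p)$, where $\ell_0,\ell_1$ are independent linear forms. Finitely many loops of smooth fibres persist under a small perturbation. So, for $F\in\mathcal P^\circ$ near $F^0$, the monodromy group contains the transvections in all the $\delta_i$. This has two consequences.

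First, $\pi_1(X_F^\circ)=H_1(C_b,\Z)\rtimes\pi_1(B^\circ)$ maps onto $\pi_1(X_F)$, and the second factor dies because the zero section extends over $B$. Thus $\pi_1(X_F)$ is a quotient of the coinvariants of $H_1(C_b,\Z)$. Every $\delta_i$ vanishes there, so $X_F$ is simply connected.

Second, an invariant alternating form $\beta$ on $H_1(C_b,\R)$ satisfies $\beta(\delta_i,\cdot)=c_i\langle\delta_i,\cdot\rangle$ for some $c_i\in\R$, and skew-symmetry gives $c_i=c_{i+1}$. So every class in $H^2(X_F,\R)$ restricts on a smooth fibre to a multiple of the principal polarization. A suitable multiple of any K\"ahler class can therefore serve as $\theta$.

Both conclusions are invariant under deformation, and so hold on all of $\mathcal P^\circ$. Finally, \eqref{hodge} and the decomposition theorem \cite{Be} show that the holonomy is $SU(N)$.
\end{proof}

We can write down the Hodge metric and the measure $\mu$. Let $\|p\|=1$. Up to a constant factor, the squared Hodge norm of $r\,dx/y$ is
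\[
 Q_p(r)=\int_{\C}\frac{|r(x)|^2}{|F_p(x)|}\,dx .
\]
Here and in \S4, integrals over complex affine spaces are taken for the Lebesgue measure. On the chart of monic polynomials $p$, the form $\Omega$ is the product of the coordinate volume form and of the invariant $1$-forms $x^idx/y$, $0\leqslant i\leqslant k$. Integrating $\Omega\wedge\overline\Omega$ over the fibres, we find
\begin{equation}\label{mu}
 \mu=\frac{\det Q_p}{I(F)}\,dV_{\FS},\qquad I(F)=\int_B\det Q_p\;dV_{\FS},
\end{equation}
where the determinant is taken in an orthonormal basis of $V_k$. The last formula defines $I(F)\in(0,\infty]$ for every $F\in\mathcal P$.

\section{A degeneration of the Hodge metric}

Put $\gamma(x)=x^4+1$. We let $F_p$ approach $\gamma p^2$. In the limit, the general curve is the fixed elliptic curve $y^2=\gamma(x)$ with $k$ nodes, and $\mathbf e$ is the only differential, up to a scalar, which has no poles at them. We need a uniform version of this observation.

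Let us call $F$ \emph{positive} if it has real coefficients and $F_p$ is a positive definite binary form for every real $p\neq0$. Positivity will be used only for the group $G_2$.

\begin{theorem}\label{degeneration}
Let $L\geqslant1$ and $\tau=e^{-L}$. There is a positive $F\in\mathcal P^\circ$ such that, for all $p,r\in V_k$ with $\|p\|=1$,
\begin{enumerate}[(i)]
\item $\|F_p-\gamma p^2\|\leqslant C\tau^2$,
\item $Q_p(r)\geqslant c\,\big(\|r\|^2+L\dist(r,\C p)^2\big)$,
\item $I(F)\leqslant CL^k$.
\end{enumerate}
\end{theorem}

We divide the proof into three lemmas.

\begin{lemma}\label{lower}
Condition (i) implies condition (ii).
\end{lemma}

\begin{proof}
For $u\in V_d$ put $|u|_x=|u(x)|(1+|x|^2)^{-d/2}$. By (i),
\[
 Q_p(r)\geqslant c\,Q'_p(r),\qquad Q'_p(r)=\int_\C\frac{|r|_x^2}{|p|_x^2+\tau^2}\,\frac{dx}{(1+|x|^2)^2}.
\]
Clearly $Q'_p(r)\geqslant c\|r\|^2$. Since $Q'$ is invariant under the action of $SU(2)$ on the pair $(p,r)$, we may assume that $|p|_x$ is largest at $x=\infty$. Then the coefficient of $x^k$ in $p$ has modulus at least $c$, and the set $\{|p|\leqslant1\}$ lies in the disc $\{|x|\leqslant C\}$.

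Expand $r/p=a+\sum_{j\geqslant0}a_jx^{-j-1}$ at infinity. Then $r-ap$ is the polynomial part of $p\sum_{j<k}a_jx^{-j-1}$, so that
\[
 \dist(r,\C p)\leqslant C\max_{j<k}|a_j| .
\]
Let $\rho\in[\tau,1]$ be a regular value of $|p|$, and $\Gamma_\rho=\{|p|=\rho\}$. We have
\[
 a_j=\frac1{2\pi i}\oint_{\Gamma_\rho}\frac{x^jr}{p}\,dx,\qquad \int_{\Gamma_\rho}|p'|\,|dx|=2\pi k\rho .
\]
For $j<k$ the Cauchy--Schwarz inequality gives
\[
 |a_j|^2\leqslant\frac C\rho\int_{\Gamma_\rho}\frac{|r|^2}{|p'|}\,|dx| .
\]
Divide by $\rho$ and integrate over $[\tau,1]$. By the coarea formula,
\[
 L|a_j|^2\leqslant C\int_{\tau\leqslant|p|\leqslant1}\frac{|r|^2}{|p|^2}\,dx\leqslant C\,Q'_p(r).\qedhere
\]
\end{proof}

For $\xi=(\xi_0,\dots,\xi_k)\in\C^{k+1}$, let $q(x)=\prod_i(x-\xi_i)$ and let $\Delta(\xi)$ be the Vandermonde determinant. The integral formula for a Gram determinant gives
\begin{equation}\label{gram}
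 I(F)=c\int_{p\text{ monic}}\int_{\C^{k+1}}\frac{|\Delta(\xi)|^2}{\prod_i|F_p(\xi_i)|}\,d\xi\,dp .
\end{equation}

\begin{lemma}\label{continuity}
The function $I$ is continuous at every point of $\mathcal P$ where it is finite.
\end{lemma}

\begin{proof}
Take the coefficients of $q$ as variables in \eqref{gram}. This absorbs the factor $|\Delta|^2$, and the denominator becomes $|\Res(F_p,q)|$. The resultant has bidegree $(2k+2,2k+4)$, so it is a section of $K^{-2}$ on $B\times\PP(V_{k+1})$. Thus $I(F)$ is the integral, over this compact manifold, of the inverse of the norm of a holomorphic section depending continuously on $F$.

If $I(F)<\infty$, a log resolution shows that the log canonical threshold of this section is greater than $1/2$. Now apply the theorem of Demailly and Koll\'ar \cite[Theorem 0.2]{DK}: if holomorphic functions $u_j$ converge locally uniformly to $u$, and $a>0$ is smaller than the log canonical threshold of $u$ on a compact set, then $|u_j|^{-2a}\to|u|^{-2a}$ in $L^1$ near that set.
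\end{proof}

\begin{lemma}\label{upper}
Let $\ell(p)$ be the coefficient of $x^k$ in $p$, and put $F^s_p=\gamma p^2+s^2\ell(p)^2$. Then $I(F^s)\leqslant CL^k$ for some real $s\in[\tau/2,\tau]$.
\end{lemma}

\begin{proof}
Fix a general $\xi$ and put $u_i=p(\xi_i)/q'(\xi_i)$. By Lagrange interpolation $\ell(p)=\sum_iu_i$. As $\prod_i|q'(\xi_i)|=|\Delta|^2$, the measure on the monic polynomials is $dp=|\Delta|^2du_1\cdots du_k$. All powers of $\Delta$ in \eqref{gram} cancel, and we obtain
\begin{equation}\label{separated}
 I(F^s)=c\int_{\C^{k+1}}\frac{J(s,\xi)}{\prod_i|\gamma(\xi_i)|}\,d\xi,\qquad
 J(s,\xi)=\int_{\sum u_i=1}\frac{du_1\cdots du_k}{\prod_i|u_i^2+s^2b_i|},
\end{equation}
where $b_i=\gamma(\xi_i)^{-1}q'(\xi_i)^{-2}$. Put $\Lambda=1+\sum_i\big|\log|b_i|\big|$. We claim that
\begin{equation}\label{claim}
 \int_1^2J(\tau/z,\xi)\,dz\leqslant CL^k\Lambda^{k+2}.
\end{equation}
This suffices. Indeed, on $(\PP^1)^{k+1}$ the measure $d\xi/\prod|\gamma(\xi_i)|$ has a density in $L^{3/2}$, while $\Lambda$ has only logarithmic singularities. Hence $\int_1^2I(F^{\tau/z})\,dz\leqslant CL^k$.

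We use two inequalities in one variable. For $a\in\C^*$ put $\phi_a(w)=(1+|w|)^{-1/k}|w^2-a^2|^{-1}$. Then, for all $t\in\R$,
\begin{align}
 \int_\C\phi_a(w)\,dw&\leqslant C\Big(1+\log^+\frac1{|a|}\Big),\label{one}\\
 \int_\C\phi_a(w)\log^+\frac1{|\iM w-t|}\,dw&\leqslant C\Big(1+\log^+\frac1{|a|}\Big)^2.\label{two}
\end{align}
To see this, cut the plane into the disc $|w|\leqslant2R$ with $R=|a|$, and the annuli $R<|w|\leqslant2R$ with $R=2^j|a|$, $j\geqslant1$. Rescale each piece by $R$. Then $R^2|w^2-a^2|^{-1}$ is bounded in $L^{3/2}$, and the logarithm in \eqref{two} has $L^3$-norm at most $C(1+\log^+(1/R))$. On the annuli, the remaining factor is at most $\min(1,R^{-1/k})$. H\"older's inequality and summation give both bounds.

Now put $w_i=zu_i$ and choose $a_i$ with $a_i^2=-\tau^2b_i$. Then $1+\log^+(1/|a_i|)\leqslant CL\Lambda$, and
\[
 J(\tau/z,\xi)=z^2\int_{\sum w_i=z}\frac{dw_1\cdots dw_k}{\prod_i|w_i^2-a_i^2|}.
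\]
By symmetry it is enough to treat the region where $|w_0|$ is the largest of the $|w_i|$. There $|w_0|\geqslant1/(k+1)$. One of the numbers $|w_0\pm a_0|$ is at least $|w_0|$, so the integrand is at most
\[
 C\Big(\frac1{|w_0-a_0|}+\frac1{|w_0+a_0|}\Big)\prod_{j=1}^k\phi_{a_j}(w_j).
\]
If $|a_0|\leqslant1/(2k+2)$, the first factor is bounded, and \eqref{one} gives the bound $C(L\Lambda)^k$. If $|a_0|>1/(2k+2)$, then $L\leqslant C\Lambda$. In this case we integrate first over $z\in[1,2]$, with $w_0=z-w_1-\dots-w_k$. The first factor contributes at most
\[
 C\Big(1+\sum_\pm\log^+\frac1{|\iM(w_1+\dots+w_k\pm a_0)|}\Big).
\]
Applying \eqref{two} to $w_1$ and \eqref{one} to the other variables, we get the bound $C(L\Lambda)^{k+1}\leqslant CL^k\Lambda^{k+2}$. This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degeneration}]
Take $s$ as in Lemma \ref{upper}. The positive elements form an open cone in the real points of $\mathcal P$, and $F^s$ lies in its closure. The set $\mathcal P^\circ$ meets this cone in a dense subset. So there are positive $F\in\mathcal P^\circ$ arbitrarily close to $F^s$. If $F$ is close enough, it satisfies (i), and also (iii) by Lemma \ref{continuity}. Lemma \ref{lower} gives (ii).
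\end{proof}

\begin{corollary}\label{data}
For $F$ as in Theorem \ref{degeneration}, the following hold.
\begin{enumerate}[(i)]
\item There is a smooth section $v$ of $E^*$ such that, for the Hodge metric on $E^*$ and the Fubini--Study metric on $B$,
\[
 |v|\leqslant C,\qquad|\db v|^2\leqslant C/L,\qquad\int_B|v|^2d\mu\geqslant c .
\]
\item We have $\mu\geqslant c\,dV_{\FS}$, and $B^\circ$ contains a closed ball of radius $c$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\|p\|=1$. The determinant of $Q_p$ is the product of $Q_p(p)$ and the determinant of the quotient form on $V_k/\C p$. The latter is at least $cL^k$ by Theorem \ref{degeneration}(ii). So \eqref{mu} and Theorem \ref{degeneration}(iii) give
\begin{equation}\label{mulower}
 \mu\geqslant c\,|\mathbf e|^2\,dV_{\FS},\qquad|\mathbf e|\geqslant c .
\end{equation}
Define $v$ by $v(r\,dx/y)=\langle r,p\rangle$, using the Hermitian product of $V_k$. This is a smooth section of $V_k^*\otimes\mathcal O(-1)$ which does not depend on $F$. Its Hodge norm is bounded because $Q_p(r)\geqslant c\|r\|^2$. As $v(\mathbf e)=1$, we have $|v|\geqslant1/|\mathbf e|$, and \eqref{mulower} gives $\int|v|^2d\mu\geqslant c$. For the same reason, $\db v$ takes its values in the annihilator of $\mathbf e$. On this annihilator, the dual Hodge norm is at most $CL^{-1/2}$ times the fixed norm, again by Theorem \ref{degeneration}(ii). This proves (i).

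The complement of $B^\circ$ is defined by the discriminant of $F_p$, which is a non-zero form of degree $8k+12$ in $p$. Scale it to have maximum modulus $1$ on the unit sphere. Its Lipschitz constant there is at most $C$, so it has no zero within distance $c$ of a point where the maximum is attained.
\end{proof}

\section{Collapsing of an abelian fibration}

In this section $f:X\to B$ is any abelian fibration, and we let $\eps\to0$ with the complex structure fixed. Since $h^{k+1}=0$, we have
\begin{equation}\label{volume}
 (h+\eps\theta)^N=\binom Nk\eps^m\,h^k\theta^m+O(\eps^{m+1}).
\end{equation}
The number $h^k\theta^m$ depends only on $k$ and $m$. The next lemma lets us bound integrals of the semi-flat form by intersection numbers.

\begin{lemma}\label{reference}
For every compact $K\subset B^\circ$ there are $A>0$ and a K\"ahler form $\theta'$ on $X$ in the class $\theta+Ah$ such that $\theta_{\SF}\leqslant2\theta'$ on $f^{-1}(K)$.
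\end{lemma}

\begin{proof}
Let $\theta_0$ be a K\"ahler form in $\theta$. Choose a smooth function $\varphi$ on $X^\circ$ such that $\theta_0+i\partial\db\varphi$ restricts to $\theta_b$ on each fibre. Let $\chi:B^\circ\to[0,1]$ be smooth, compactly supported and equal to $1$ on $K$. The form $\theta_0+i\partial\db(\chi\varphi)$ is positive on the smooth fibres, restricts to $\theta_b$ for $b\in K$, and equals $\theta_0$ outside a compact subset of $X^\circ$. Add a large multiple of $f^*\omega_{\FS}$.
\end{proof}

\begin{proposition}\label{eigenvalue}
Let $v\neq0$ be a bounded smooth section of $E^*$ over $B^\circ$ with $|\db v|^2\leqslant\delta$, where $\delta>0$. Then
\[
 \limsup_{\eps\to0}\nu(\omega_\eps)\leqslant\frac{C\delta}{\int_B|v|^2d\mu}.
\]
\end{proposition}

\begin{proof}
We first cut off $v$. Let $S$ be an equation of $B\setminus B^\circ$, of degree $d$, and let $u=\log|S|^2_{\FS}$. We normalize $\omega_{\FS}$ so that $i\partial\db u=-d\,\omega_{\FS}$ on $B^\circ$. For $R>0$ let $\chi_R:B\to[0,1]$ be a fixed smooth function of $u/R$, equal to $1$ for $u\geqslant-R$ and to $0$ for $u\leqslant-2R$. Fix a smooth convex function $\kappa$ on $\R$ which is constant on $(-\infty,-3]$, with $\kappa''\geqslant1$ on $[-2,-1]$ and $0\leqslant\kappa'\leqslant2$. For a suitable $C$, the form
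\[
 \alpha_R=C\Big(i\partial\db\,\kappa(u/R)+\frac{2d}R\,\omega_{\FS}\Big)
\]
is smooth and closed on $B$, and $\alpha_R\geqslant i\partial\chi_R\wedge\db\chi_R$. Its class tends to zero as $R\to\infty$.

Put $w=\chi_Rv$ and $\alpha=\delta\omega_{\FS}+(\sup|v|^2)\alpha_R$. Then $\alpha$ is a K\"ahler form, and $|\db w|_\alpha\leqslant C$, where the $1$-form part is measured by $\alpha$. We fix $R$ so large that
\[
 [\alpha]\leqslant2\delta[\omega_{\FS}],\qquad\int|w|^2d\mu\geqslant\frac12\int|v|^2d\mu .
\]

Regard $w$ as a section of $R^1f_*\mathcal O$. Let $\eta$ be the $(0,1)$-form on $X$ which vanishes on horizontal vectors and restricts on $X_b$ to the constant form in the class $w(b)$. It has compact support in $X^\circ$. In a flat trivialization with coordinates $x_j$ on $T$, we can write $\eta=\sum w_j\,dx_j^{0,1}$ with functions $w_j$ on the base. The forms $dx_j^{0,1}$ are $\db$-closed, vanish on horizontal vectors, and define holomorphic sections of $R^1f_*\mathcal O$. So $\db\eta=\sum\db w_j\wedge dx_j^{0,1}$ is the form corresponding to $\db w$.

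At each point, therefore, $\db\eta=\sum_{a=1}^k\overline{\phi_a\wedge\psi_a}$ with $(1,0)$-forms satisfying $i\phi_a\wedge\bar\phi_a\leqslant f^*\alpha$ and $i\psi_a\wedge\bar\psi_a\leqslant C\theta_{\SF}$. Hence
\[
 |\db\eta|^2_{\omega_\eps}\,\omega_\eps^N\leqslant C\,f^*\alpha\wedge\theta_{\SF}\wedge\omega_\eps^{N-2}.
\]
Apply Lemma \ref{reference} to the support of $w$, and integrate. By \eqref{volume},
\begin{equation}\label{numerator}
 \|\db\eta\|^2\leqslant C\delta\,\frac{h\,(\theta+Ah)(h+\eps\theta)^{N-2}}{(h+\eps\theta)^N}\leqslant\frac{C\delta}\eps+O(1),
\end{equation}
where the term $O(1)$ may depend on everything except $\eps$.

Now write $\eta=\eta_0+\db\varphi$ with $\db^*\eta_0=0$ for the metric $\omega_\eps$. Let $Z$ be the vertical vector field of type $(0,1)$ dual to $\eta$ for the flat metrics $\theta_b$. It is constant on each fibre, so $\int Z(\varphi)\,d\vol=0$. The average of $\omega_\eps|_{X_b}$ under translations is $\eps\theta_b$, so $\|Z\|^2=\eps\int|w|^2d\mu$. We conclude from
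\[
 \int|w|^2d\mu=\int\eta(Z)\,d\vol=\int\eta_0(Z)\,d\vol\leqslant\|\eta_0\|\,\|Z\|
\]
that $\|\eta_0\|^2\geqslant\eps^{-1}\int|w|^2d\mu$. By the K\"ahler identities, the Rayleigh quotient of $\eta_0$ is $2\|\db\eta\|^2/\|\eta_0\|^2$. The assertion follows from \eqref{numerator}.
\end{proof}

The diameter can also be bounded by intersection numbers. The idea of controlling average lengths by the K\"ahler class goes back to Demailly, Peternell and Schneider \cite{DPS}.

\begin{proposition}\label{diameter}
Assume that $\mu\geqslant c_0\,dV_{\FS}$, where $c_0>0$, and that $B^\circ$ contains a closed ball of radius $\rho$. Then
\[
 \limsup_{\eps\to0}\diam(\omega_\eps)\leqslant C(N,c_0,\rho).
\]
\end{proposition}

\begin{proof}
In this proof the constants may depend on $c_0$ and $\rho$. Let $W$ be the ball, shrunk if necessary to be contractible, and identify $f^{-1}(W)$ with $W\times T$. Let $\mathfrak m$ be the product of the normalized Fubini--Study measure of $W$ and the Haar measure. Then $\mathfrak m\leqslant C\vol$.

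By Lemma \ref{reference},
\[
 \int_{W\times T}\omega_\eps\wedge f^*\omega_{\FS}^{k-1}\wedge\theta_{\SF}^m\leqslant2^m(h+\eps\theta)\,h^{k-1}(\theta+Ah)^m\leqslant C
\]
for small $\eps$. Since $\theta_{\SF}^m$ is a constant multiple of the volume form of $T$, this bounds the $\mathfrak m$-average of the trace of $\omega_\eps|_{W\times\{x\}}$ with respect to $\omega_{\FS}$. The averages of $|\partial/\partial x_j|^2_{\omega_\eps}$ are $O(\eps)$, as in the preceding proof. So the Poincar\'e inequality of $W\times T$ shows that, for small $\eps$, every $1$-Lipschitz function on $(X,\omega_\eps)$ has $\mathfrak m$-variance at most $C$.

Let $D=\diam(\omega_\eps)$ and $0<r<1$. By Proposition \ref{standard}(iii), some ball of radius $rD$ has $\mathfrak m$-measure at least $cr^{2N}$. Let $z$ be its center, and let $a$ be the $\mathfrak m$-mean of $\dist(z,\cdot)$. The bound on the variance gives $a\leqslant rD+Cr^{-N}$. The ball of radius $2a$ around $z$ has $\mathfrak m$-measure at least $1/2$, so its measure for $\vol$ is at least a constant $c_1$ independent of $r$. Using Proposition \ref{standard}(iii) once more, we get
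\[
 c_1\leqslant16N\,\frac aD\leqslant16N\Big(r+\frac{C}{r^ND}\Big).
\]
Taking $r=c_1/(32N)$ gives $D\leqslant C$.
\end{proof}

\section{The first eigenvalue of a manifold with special holonomy}

We can now answer the question of the introduction.

\begin{theorem}\label{main}
Let $G\subset SO(n)$ be one of the groups $SU(N)$ $(N\geqslant2)$, $Sp(N)$, $G_2$, $Spin(7)$.
\begin{enumerate}[(i)]
\item If $n$ is divisible by $4$, then $\nu(g)\diam(g)^2\geqslant c(n)$ for every compact $n$-manifold with holonomy $G$.
\item If $G=SU(N)$ with $N$ odd, there is a compact simply connected manifold with metrics $g_i$ of holonomy $G$ such that $\nu(g_i)\diam(g_i)^2\to0$.
\item There are compact simply connected $7$-manifolds $(Y_i,g_i)$ with holonomy $G_2$ such that $\nu(g_i)\diam(g_i)^2\to0$.
\end{enumerate}
\end{theorem}

For (iii) we need the following result.

\begin{theorem}[Joyce--Karigiannis {\cite[Theorem 1.1 and \S6]{JK}}]\label{JK}
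Let $M$ be a compact $7$-manifold with a torsion-free $G_2$-structure, and $\iota\neq\mathrm{id}$ an involution preserving it. Assume that the fixed locus is non-empty and carries a nowhere vanishing harmonic $1$-form. Then $M/\iota$ has a resolution $Y$ with $\pi_1(Y)=\pi_1(M/\iota)$, and $Y$ has torsion-free $G_2$-structures with metrics $g_t$ for small $t>0$. As $t\to0$, these converge to the orbifold metric, uniformly on compact subsets of the regular part and in the Gromov--Hausdorff sense. Their holonomy is $G_2$ if $\pi_1(Y)$ is finite.
\end{theorem}

The convergence holds because $g_t$ is $C^0$-close to a metric obtained by gluing Eguchi--Hanson spaces of size $O(t)$ along the fixed locus. Let us verify the hypothesis on the harmonic form.

Take $k=1$, and let $F$ be as in Theorem \ref{degeneration}. Then $X_F$ is defined over $\R$. Let $\sigma$ be the complex conjugation and $\Sigma$ its fixed locus, which may be disconnected. It contains the real points of the zero section. Replacing $\theta$ by $(\theta-\sigma^*\theta)/2$, we may assume that $\sigma^*\theta=-\theta$. Then $\sigma$ is an isometry of $\omega_\eps$, by uniqueness.

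\begin{lemma}\label{harmonic}
If $L$ is large, and $\eps$ is small in terms of $F$, then $\Sigma$ has a nowhere vanishing harmonic $1$-form for the metric induced by $\omega_\eps$.
\end{lemma}

\begin{proof}
Let $p$ be real of norm $1$. By Theorem \ref{degeneration}(i), four roots of $F_p$ are close to those of $\gamma$, and two are close to the root of $p$ in $\R\PP^1$. By positivity the last two are conjugate and not real, hence distinct. Thus $\R\PP^1\subset B^\circ$.

Along $\R\PP^1$, the conjugation acts in a flat trivialization by a constant automorphism of $T$. So each component of $\Sigma$ is a bundle of $2$-tori over a circle. Its universal cover has coordinates $(t,x)\in\R\times\R^2$, where $x$ is a flat coordinate with period lattice $\Z^2$, and the circle is $\R/\Z$. Put $x'=\sqrt\eps\,x$.

We claim that, in the coordinates $(t,x')$ and for bounded $t$, the induced metrics $g_\eps$ are uniformly equivalent to the Euclidean metric and bounded with all derivatives. Over a compact disc $W\subset B^\circ$, the form $\omega_\eps$ is uniformly equivalent to $f^*\omega_{\FS}+\eps\theta_0$, where $\theta_0$ is a fixed K\"ahler form \cite[Lemma 4.1]{GTZ}. Trivialize the relative Lie algebra holomorphically over $W$. For a horizontal section $x_0$, consider the holomorphic map
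\[
 (b,z)\longmapsto x_0(b)+\exp_b(\sqrt\eps\,z),\qquad b\in W,\quad z\in\C^2,\ |z|<1 .
\]
The pull-backs of $\omega_\eps$ are Ricci-flat K\"ahler metrics, equivalent to the Euclidean metric uniformly in $\eps$ and $x_0$. By the interior estimates \cite{SW}, they are bounded with all derivatives on smaller sets. This proves the claim.

Write the harmonic representative of $[dt]$ as $du_\eps$ on the universal cover. Its mean square is at most that of $dt$, so it is bounded. The function $u_\eps$ and the metric $g_\eps$ are periodic in $x'$ under $\sqrt\eps\,\Z^2$. Hence $du_\eps$ is bounded in $L^2$ on unit boxes with bounded $t$, and then with all derivatives by elliptic estimates.

Suppose that $du_\eps$ has a zero for a sequence $\eps\to0$. After a deck transformation and a translation in $x'$, we may assume that the zero lies in $[0,1]\times\{0\}$. Normalize $u_\eps(0,0)=0$. A subsequence of $(g_\eps,u_\eps)$ converges smoothly on compact sets to a metric $g$ and a harmonic function $u$, and $du$ has a zero. Both $g$ and $u$ are independent of $x'$, because the period lattices become dense. Also $u(t+1)=u(t)+1$, since $u_\eps$ oscillates by $O(\sqrt\eps)$ along the fibres. The equation for $u$ says that $\sqrt{\det g}\,g^{tt}\,du/dt$ is constant. This constant is not zero, so $du$ has no zero, a contradiction.
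\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Example \ref{even}.

For (ii), write $N=2k+1$. Given $L$, take $F$ as in Theorem \ref{degeneration}. By Corollary \ref{data} and Propositions \ref{eigenvalue} and \ref{diameter}, the Ricci-flat metric $\omega_\eps$ on $X_F$ satisfies
\begin{equation}\label{final}
 \nu(\omega_\eps)\diam(\omega_\eps)^2\leqslant C/L
\end{equation}
for all sufficiently small $\eps$. By Proposition \ref{CY}, its holonomy is $SU(N)$ and the underlying manifold is simply connected and independent of $L$. Let $L\to\infty$.

For (iii), let $k=1$, and choose $L$ large and $\eps$ small so that \eqref{final} and Lemma \ref{harmonic} both hold. Rescale $X=X_F$ to have diameter $1$, and write $\omega$ for its K\"ahler form and $\nu=\nu(\omega)$. The real eigenspace for $\nu$ is preserved by $\sigma^*$ and by the complex structure, and these anticommute. So it contains a $\sigma$-invariant form $\alpha\neq0$. As $0<\nu<\pi^2$, Proposition \ref{standard}(i) shows that $d^*\alpha=0$.

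Normalize $\Omega$ compatibly with $\omega$ and so that $\sigma^*\Omega=\overline\Omega$. On $M=X\times\R/\Z$, the torsion-free $G_2$-structure $dt\wedge\omega+\operatorname{Re}\Omega$ is preserved by $\iota=(\sigma,-1)$. The fixed locus consists of two copies of $\Sigma$. The quotient $M/\iota$ is simply connected, since it is the quotient of $X\times\R$ by a group generated by two elements with fixed points. Theorem \ref{JK} gives a simply connected $(Y,g_t)$ with holonomy $G_2$, and $\diam(g_t)\leqslant2$ for small $t$.

On $M$ we have $*\alpha=d\beta$, where $\beta=\pm\nu^{-1}{*d\alpha}$ is $\iota$-invariant. The fixed locus has codimension $4$. So there are invariant functions $\chi$ vanishing near it, with $\|1-\chi\|+\|d\chi\|$ arbitrarily small. Regard $\eta=\chi\alpha$ and $\zeta=d(\chi\beta)$ as forms on $Y$. Subtracting an exact form from $\eta$ to make it coclosed changes neither $d\eta$ nor $\int\eta\wedge\zeta$. Therefore
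\[
 \nu(g_t)\leqslant\frac{\int_Y|d\eta|^2\,dV_{g_t}\cdot\int_Y|\zeta|^2\,dV_{g_t}}{\big(\int_Y\eta\wedge\zeta\big)^2},
\]
where $dV_{g_t}$ is the Riemannian volume form. Letting first $t\to0$ and then $\chi\to1$, we see that the right hand side tends to $\nu$. Thus $\nu(g_t)\leqslant2\nu\leqslant C/L$ for small $t$, which proves (iii).
\end{proof}

\begin{corollary}\label{all}
Rescale the metrics of Theorem \ref{main}(ii) to have diameter $1$. Then the first positive eigenvalue of the Hodge Laplacian on $j$-forms tends to zero for every $0<j<2N$, and so does the first positive eigenvalue of the Dirac operator.
\end{corollary}

\begin{proof}
Let $\eta$ be an eigenform of type $(0,1)$ for the eigenvalue $\nu=\nu(g_i)$. For large $i$ we have $0<\nu<\pi^2$, so $\db^*\eta=0$ and $\db\eta\neq0$. Both $\eta$ and $\db\eta$ are primitive. Hence $\omega^a\wedge\eta$ $(0\leqslant a\leqslant N-1)$ and $\omega^a\wedge\db\eta$ $(0\leqslant a\leqslant N-2)$ are non-zero eigenforms for $\nu$, where $\omega$ is the K\"ahler form. The Dirac operator is $\sqrt2(\db+\db^*)$ acting on forms of type $(0,*)$, so $\sqrt\nu$ is one of its eigenvalues.
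\end{proof}

The range of degrees is the largest possible, by Proposition \ref{standard}(i). We also note a question which the theorem leaves open. On an irreducible hyperk\"ahler manifold the index excludes almost parallel $1$-forms, but it does not exclude almost parallel $(0,2)$-forms orthogonal to the conjugate of the symplectic form. We do not know whether the first positive Dirac eigenvalue of such a manifold is bounded below in terms of the dimension and the diameter.

\begin{thebibliography}{KMT}

\bibitem[AIK]{AIK} A. Altman, A. Iarrobino and S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in: Real and complex singularities (Oslo 1976), Sijthoff and Noordhoff, 1977.

\bibitem[AK]{AK} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980).

\bibitem[AS]{AS} B. Ammann and C. Sprouse, \emph{Manifolds with small Dirac eigenvalues are nilmanifolds}, Ann. Global Anal. Geom. 31 (2007).

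\bibitem[Ar]{Ar} D. Arinkin, \emph{Cohomology of line bundles on compactified Jacobians}, Math. Res. Lett. 18 (2011).

\bibitem[Be]{Be} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem[CC]{CC} B. Colbois and G. Courtois, \emph{A note on the first nonzero eigenvalue of the Laplacian acting on $p$-forms}, Manuscripta Math. 68 (1990).

\bibitem[DK]{DK} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{K\"ahler manifolds with numerically effective Ricci class}, Compositio Math. 89 (1993).

\bibitem[DGS]{DGS} R. Donagi, P. Gao and M. Schulz, \emph{Abelian fibrations, string junctions, and flux/geometry duality}, J. High Energy Phys. (2009), no. 4.

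\bibitem[FGS]{FGS} B. Fantechi, L. G\"ottsche and D. van Straten, \emph{Euler number of the compactified Jacobian and multiplicity of rational curves}, J. Algebraic Geom. 8 (1999).

\bibitem[Ga]{Ga} S. Gallot, \emph{In\'egalit\'es isop\'erim\'etriques et analytiques sur les vari\'et\'es riemanniennes}, Ast\'erisque 163--164 (1988).

\bibitem[GTZ]{GTZ} M. Gross, V. Tosatti and Y. Zhang, \emph{Collapsing of abelian fibered Calabi--Yau manifolds}, Duke Math. J. 162 (2013).

\bibitem[HM]{HM} S. Honda and A. Mondino, \emph{Poincar\'e inequality for one forms on four manifolds with bounded Ricci curvature}, arXiv:2405.19168.

\bibitem[J]{J} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem[JK]{JK} D. Joyce and S. Karigiannis, \emph{A new construction of compact torsion-free $G_2$-manifolds by gluing families of Eguchi--Hanson spaces}, J. Differential Geom. 117 (2021).

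\bibitem[KMT]{KMT} A.-K. Kashani-Poor, R. Minasian and H. Triendl, \emph{Enhanced supersymmetry from vanishing Euler number}, arXiv:1301.5031.

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem[Lo]{Lo} J. Lott, \emph{Collapsing and the differential form Laplacian: the case of a smooth limit space}, Duke Math. J. 114 (2002).

\bibitem[P1]{P1} \emph{Spectral convergence of the Hodge Laplacian on one-forms with Ricci curvature bounded below}, preprint, arXiv:2612.27882.

\bibitem[P2]{P2} \emph{Poincar\'e inequality for differential $1$-forms under a spectral Ricci lower bound}, preprint, arXiv:2612.31288.

\bibitem[Sa]{Sa} M.-H. Saito, \emph{Prepotentials of Yukawa couplings of certain Calabi--Yau 3-folds and mirror symmetry}, in: The arithmetic and geometry of algebraic cycles, Kluwer, 2000.

\bibitem[S1]{S1} M. Schulz, \emph{Calabi--Yau duals of torus orientifolds}, arXiv:hep-th/0412270.

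\bibitem[S2]{S2} M. Schulz, \emph{A class of Calabi--Yau threefolds as manifolds of $SU(2)$ structure}, arXiv:1206.4027.

\bibitem[SW]{SW} M. Sherman and B. Weinkove, \emph{Interior derivative estimates for the K\"ahler--Ricci flow}, Pacific J. Math. 257 (2012).

\bibitem[Y]{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\bibitem[ZY]{ZY} J. Q. Zhong and H. C. Yang, \emph{On the estimate of the first eigenvalue of a compact Riemannian manifold}, Sci. Sinica Ser. A 27 (1984).

\end{thebibliography}

\end{document}
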